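\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\mr}{{\mathbb R}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cN}{{\cal N}}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{Area-angular momentum-charge inequalities for stable marginally outer
trapped surfaces in 4D Einstein-Maxwell-dilaton theory with arbitrary coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every dilaton coupling $\gamma$ we determine when the angular momentum $J$
and the charges $P,Q$ bound from below the area of a stable axisymmetric
marginally outer trapped surface. For $\gamma^2<3$ we strengthen Yazadjiev's
inequality $\cA\ge 8\pi\sqrt{|J^2-P^2Q^2|}$ and find the optimal bound up to a
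universal factor. For $\gamma^2>3$ we find the optimal bound exactly. If
$P=Q=0$ and $|\gamma|\le 1+\sqrt2$, the sharp inequality $\cA\ge 8\pi|J|$ holds.
In all other cases with $\gamma^2>3$ the area can be arbitrarily small, even
without matter and without a dilaton potential.
\end{abstract}

\section{Introduction}

Few quantitative statements about black holes remain valid far from
equilibrium. Among them are the lower bounds for the area $\cA$ of a stable
axisymmetric marginally outer trapped surface (MOTS). In general relativity one
has $\cA\ge8\pi|J|$ \cite{ADC,DR,JRD}. In Einstein-Maxwell theory one has
\begin{equation}\label{KN}
\cA\ge 8\pi\sqrt{J^2+\tfrac14(P^2+Q^2)^2},
\end{equation}
with equality for the extreme Kerr-Newman horizon \cite{HCA,CJR}. The subject is
reviewed in \cite{DG}.

When the Maxwell field is coupled to a dilaton with strength $\gamma$, the
problem changes considerably. Yazadjiev \cite{Y} proved that
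\begin{equation}\label{Yaz}
\cA\ge 8\pi\sqrt{|J^2-P^2Q^2|}\qquad\text{for }\gamma^2\le3 .
\end{equation}
This is sharp at the Kaluza-Klein value $\gamma^2=3$, and the sector
$\gamma^2>3$ was left open. Fajman and Simon \cite{FS} obtained
$\cA\ge8\pi|PQ|$ without symmetry when the normal electric and magnetic flux
densities are proportional, together with perturbations of this estimate.
Rogatko \cite{R} considered the dilaton-axion theory, with dilaton-weighted
fluxes in place of the charges. Near-horizon geometries of rotating dyons with
$\gamma=1$ were studied perturbatively and numerically in \cite{BS}. To our
knowledge (\ref{Yaz}) is still the best general bound in terms of $J,P,Q$, and
none is known for $\gamma^2>3$. In that sector the associated sigma model no
longer has the curvature property on which the proof of (\ref{Yaz}) rests.

Here we treat all couplings. Let $\cA_\gamma(J,P,Q)$ be the infimum of the areas
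of stable axisymmetric MOTS with given $J,P,Q$, and put
\[
M=\max(|J|,|PQ|),\qquad m=\min(|J|,|PQ|).
\]
For $M>0$ our results give the following picture.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|l}
$0<\gamma^2\le1$ & $8\pi M\le\cA_\gamma\le 8\sqrt2\,\pi M$\\
$1<\gamma^2\le3$ & $\cA_\gamma=c\,M(1-m^2/M^2)^{(\gamma^2-1)/(\gamma^2+1)}$
 with $4\pi\le c\le56\pi$\\
$3<\gamma^2\le(1+\sqrt2)^2$ & $\cA_\gamma=8\pi|J|$ if $P=Q=0$, and
 $\cA_\gamma=0$ otherwise\\
$\gamma^2>(1+\sqrt2)^2$ & $\cA_\gamma=0$
\end{tabular}
\end{center}
Theorem~\ref{T1} also contains an inequality with the constant $8\pi$ that
implies (\ref{Yaz}). The main new ingredient is an oscillation estimate for the
geodesics of the sigma model, which replaces the curvature argument up to
$\gamma=1+\sqrt2$.

\section{Basic notions and setting the problem}

We work in the setting of \cite{Y}. The field equations are
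\begin{equation}\label{FE}
\begin{aligned}
&G_{ab}=2\nabla_a\varphi\nabla_b\varphi-g_{ab}\nabla^c\varphi\nabla_c\varphi
+2e^{-2\gamma\varphi}\Big(F_{ac}F_b{}^c-\tfrac14g_{ab}F_{cd}F^{cd}\Big)
-2V g_{ab}+8\pi T_{ab},\\
&\nabla_{[a}F_{bc]}=0,\qquad \nabla_a(e^{-2\gamma\varphi}F^{ab})=4\pi j^b,\qquad
\nabla^a\nabla_a\varphi=-\tfrac{\gamma}{2}e^{-2\gamma\varphi}F_{ab}F^{ab}+V'(\varphi).
\end{aligned}
\end{equation}
We assume that $V(\varphi)\ge0$ and that $T_{ab}$ obeys the dominant energy
condition. Changing the sign of $\varphi$ if necessary, we take $\gamma\ge0$.

Let $\cB$ be a closed connected orientable spacelike surface with metric $q$,
connection $D$ and Gauss curvature $K$. Its null normals $l,k$ satisfy
$g(l,k)=-1$, and its normal fundamental form is
$\Omega_a=-k^cq_a^d\nabla_dl_c$. We write $E_\perp$ and $B_\perp$ for the normal
electric and magnetic fields. We call $\cB$ a \emph{stable axisymmetric MOTS} if
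the following conditions hold.
\begin{itemize}
\item The expansion $\Theta^l$ vanishes.
\item The data $q,\Omega,E_\perp,B_\perp,\varphi$ are invariant under a Killing
field $\eta$ of $\cB$ with $2\pi$-periodic orbits.
\item $\delta_{f_1l-f_2k}\Theta^l\ge0$ for some axisymmetric functions
$f_1\ge0$ and $f_2>0$.
\end{itemize}
Put $X=q(\eta,\eta)$ and $\Omega^\eta=\Omega_a\eta^a$. It is shown in
\cite{JRD} and \cite[Sec.~2]{Y} that every axisymmetric function $\alpha$ on
such a surface satisfies
\begin{equation}\label{stab}
\int_\cB\big(|D\alpha|^2+K\alpha^2\big)dS\ge\int_\cB W\alpha^2dS,\qquad
W=\frac{(\Omega^\eta)^2}{X}+|D\varphi|^2+e^{-2\gamma\varphi}(E_\perp^2+B_\perp^2).
\end{equation}
The choice $\alpha=1$ shows that $\cB$ is a sphere unless $W\equiv0$. In the
latter case there is no charge or angular momentum, so we consider only spheres.
The metric can then be written as \cite{DR}
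\[
q=e^{2C-\sigma}d\theta^2+e^\sigma\sin^2\theta\,d\phi^2,\qquad
\sigma|_{\theta=0,\pi}=C,\qquad \cA=4\pi e^C .
\]
From now on $\alpha=e^{C-\sigma/2}$, so that $ds=\alpha\,d\theta$ is the arc
length along a meridian.

We introduce potentials, vanishing at $\theta=0$, by
\begin{equation}\label{pot}
\begin{gathered}
d\Phi=\sqrt X B_\perp ds,\qquad d\Psi=\sqrt Xe^{-2\gamma\varphi}E_\perp ds,\\
d\chi+2\Phi\,d\Psi-2\Psi\,d\Phi=-2\sqrt X\,\Omega^\eta ds .
\end{gathered}
\end{equation}
The charges and the angular momentum are
\[
P=\frac1{4\pi}\int_\cB B_\perp dS,\qquad
Q=\frac1{4\pi}\int_\cB e^{-2\gamma\varphi}E_\perp dS,
\]
\[
J=\frac1{8\pi}\int_\cB\big(\Omega^\eta+\Phi e^{-2\gamma\varphi}E_\perp-\Psi B_\perp\big)dS .
\]
Thus $(\chi,\Phi,\Psi)=(-8J,2P,2Q)$ at $\theta=\pi$. The value of $J$ is the same
in the normalization of \cite{Y}, where $\Phi-P$ and $\Psi-Q$ are used.

Set $u=\frac12\ln X$ and define $t\in\mr$ by $\tanh t=-\cos\theta$. A dot denotes
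$d/dt=\sin\theta\,d/d\theta$. The data on $\cB$ form a curve
$\Gamma(t)=(u,\varphi,\chi,\Phi,\Psi)$ in the target space of \cite{SY,Y}, which
is $\cN_\gamma=\mr^5$ with the metric
\begin{equation}\label{target}
dL^2=du^2+d\varphi^2+\tfrac14e^{-4u}(d\chi+2\Phi\,d\Psi-2\Psi\,d\Phi)^2
+e^{-2u-2\gamma\varphi}d\Phi^2+e^{-2u+2\gamma\varphi}d\Psi^2 .
\end{equation}
This space is homogeneous, hence complete. Its isometries include
\begin{equation}\label{iso}
\begin{aligned}
(u,\chi,\Phi,\Psi)&\mapsto(u+\epsilon,\,e^{2\epsilon}\chi,\,e^\epsilon\Phi,\,e^\epsilon\Psi),\\
(\varphi,\Phi,\Psi)&\mapsto(\varphi+\epsilon,\,e^{\gamma\epsilon}\Phi,\,e^{-\gamma\epsilon}\Psi).
\end{aligned}
\end{equation}
We have $K=-e^{-u}(e^u)_{ss}$, $\Delta\alpha=e^{-u}(e^u\alpha_s)_s$ and
$\alpha e^u=e^C\sin\theta$. These give
$K-\Delta\alpha/\alpha=\alpha^{-2}(\sin^{-2}\theta-u_\theta^2)$. On the other
hand, (\ref{pot}) gives $W=\alpha^{-2}(|\Gamma_\theta|^2-u_\theta^2)$. Therefore
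\begin{equation}\label{id}
K-\frac{\Delta\alpha}{\alpha}-W=\frac{1-|\dot\Gamma|^2}{\alpha^2\sin^2\theta}.
\end{equation}

We call a compact piecewise smooth arc in $\cN_\gamma$ \emph{admissible} if it
starts on the plane $\chi=\Phi=\Psi=0$ and ends on the plane
$(\chi,\Phi,\Psi)=(-8J,2P,2Q)$. Its \emph{renormalized length} is
\[
\ell=\text{length}+u(\text{start})+u(\text{end}).
\]
Let $\ell_\gamma(J,P,Q)\in[-\infty,\infty)$ be the infimum of $\ell$ over
admissible arcs. The reduction of the lower bound to a problem for geodesics goes
back to \cite{ADC,CJR,Y}. We also need its converse.

\begin{lemma}\label{L1}
For all $\gamma,J,P,Q$ we have $\cA_\gamma=\pi e^{\ell_\gamma}$. The infimum
$\cA_\gamma$ is unchanged if we admit only smooth solutions of (\ref{FE}) with
$V=0$, $T_{ab}=0$ and $j^a=0$.
\end{lemma}

\begin{proof}
\emph{Lower bound.} Multiply (\ref{id}) by $\alpha^2$ and integrate over $\cB$.
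By (\ref{stab}), $\int(|\dot\Gamma|^2-1)dt\le0$. Since
$u(\pm T)=\frac12C+\ln2-T+o(1)$, the renormalized length of $\Gamma|_{[-T,T]}$
converges as $T\to\infty$ to
\begin{equation}\label{lG}
\ell(\Gamma)=\ln\frac\cA\pi+\int(|\dot\Gamma|-1)\,dt
=\ln\frac\cA\pi+\frac12\int\Big[|\dot\Gamma|^2-1-(|\dot\Gamma|-1)^2\Big]dt
\le\ln\frac\cA\pi .
\end{equation}
To make the truncated curve admissible, complete it at each end by an arc on
which $\chi,\Phi,\Psi$ vary as on the discarded tail, while $u,\varphi$ keep
their values at the cut. Let the cut be at angular distance $\epsilon$ from the
pole. There $X$ is comparable to $\epsilon^2$. The total variations of the three
forms in (\ref{pot}) over the tail are $O(\epsilon^2)$, $O(\epsilon^2)$ and
$O(\epsilon^3)$. The added arcs therefore have length $O(\epsilon)$, and
$\ell_\gamma\le\ell(\Gamma)\le\ln(\cA/\pi)$.

\emph{Realization of unit speed curves.} Suppose that smooth axisymmetric data
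on $S^2$, with $\Omega=\Omega^\eta\eta/X$, satisfy $|\dot\Gamma|\equiv1$. On
$\mr\times S^2$ take the metric $\alpha^2dv^2+q$. Such cylinders occur as extreme
throats \cite{CJR} and in the collar construction of \cite{MS}. With
$n=\alpha^{-1}\partial_v$, prescribe
\[
{\cal K}=n\otimes\Omega+\Omega\otimes n,\qquad \vec E=E_\perp n,\qquad
\vec B=B_\perp n,
\]
where $\cal K$ is the second fundamental form. Let $\varphi$ be independent of
$v$ and have zero time derivative.

The Gauss constraints hold because $\operatorname{div}n=0$. We also have
$\operatorname{tr}{\cal K}=0$ and
$\operatorname{div}\Omega=\nabla_n\Omega=\nabla_\Omega n=0$. Hence
$\operatorname{div}{\cal K}=0$, and this is the momentum constraint because
$\vec E\times\vec B=0$. The scalar curvature of the cylinder is
$2K-2\Delta\alpha/\alpha$, and $|{\cal K}|^2=2(\Omega^\eta)^2/X$. So the
Hamiltonian constraint reads $K-\Delta\alpha/\alpha=W$, and it holds by
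(\ref{id}).

By the standard local existence theory \cite{CB}, these data have a smooth
development solving (\ref{FE}) with $V=0$, $T_{ab}=0$, $j^a=0$. Each sphere
$v=\mathrm{const}$ is totally geodesic in the cylinder, and $\cal K$ has zero
trace on it. Each is therefore a MOTS, and its normal fundamental form is
$\Omega$. The variation of $\Theta^l$ along $\alpha n=\alpha(l-k)/\sqrt2$
vanishes, so these MOTS are stable.

\emph{Upper bound.} Take an admissible arc and attach to its ends the rays on
which only $u$ varies and $u\to-\infty$. Travelling along these rays does not
change the renormalized length. After an arbitrarily small change of $\ell$ we
may assume that the resulting curve is smooth and regular. Parametrize it by arc
length $t$, with the origin chosen so that $u=\frac12\ell-|t|$ for large $|t|$.

Put $e^C=e^\ell/4$ and $e^\sigma=e^{2u}\cosh^2t$, and define
$E_\perp,B_\perp,\Omega^\eta$ by (\ref{pot}). Near $\theta=0$ these three
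functions vanish, $\varphi$ is constant, and
$\sigma=C+2\ln(1+\tan^2\frac\theta2)$. The situation near $\theta=\pi$ is
symmetric. The data are thus smooth on $S^2$. By the previous step they belong to
a stable MOTS with the given $J,P,Q$ and with area $\pi e^\ell$.
\end{proof}

An arc in $\cN_0$ does not become longer if we set $\varphi=0$ along it, and it
then has the same length in every $\cN_\gamma$. Hence $\cA_\gamma\le\cA_0$. The
extreme Kerr-Newman horizon shows that $\cA_0$ is at most the right-hand side of
(\ref{KN}). Optimizing over the second isometry in (\ref{iso}), we obtain
\begin{equation}\label{up}
\cA_\gamma\le8\pi\sqrt{J^2+P^2Q^2}\qquad(\gamma>0).
\end{equation}

Further test arcs will be built from three kinds of \emph{moves}, each performed
at fixed $(u,\varphi)$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l}
move of size $\Delta$ & direction & length\\\hline
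$\Phi$-move & $\partial_\Phi+2\Psi\partial_\chi$ & $|\Delta|e^{-u-\gamma\varphi}$\\
$\Psi$-move & $\partial_\Psi-2\Phi\partial_\chi$ & $|\Delta|e^{-u+\gamma\varphi}$\\
$\chi$-move & $\partial_\chi$ & $\frac12|\Delta|e^{-2u}$
\end{tabular}
\end{center}
Between moves we travel along straight segments of the Euclidean
$(u,\varphi)$-plane.

\section{Area-angular momentum-charge inequalities for dilaton coupling
$0\le\gamma^2\le3$}

\begin{theorem}\label{T1}
Let $\cB$ be a stable axisymmetric MOTS with $M>0$.
\begin{enumerate}
\item[(i)] If $\gamma^2\le1$, then
\begin{equation}\label{I1}
\cA\ge8\pi\max(|J|,|PQ|).
\end{equation}
For $\gamma=1$ every triple with $|J|<|PQ|$ is realized by a stable axisymmetric
MOTS for which equality holds.
\item[(ii)] If $1<\gamma^2\le3$, then, with
$\lambda=(\gamma^2-1)/(\gamma^2+1)$,
\begin{align}
\cA&\ge8\pi M\Big(1-\frac{m^2}{M^2}\Big)^{3(\gamma^2-1)/(4\gamma^2)},\label{I2}\\
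\cA&\ge4\pi M\Big(1-\frac{m^2}{M^2}\Big)^{\lambda}.\label{I3}
\end{align}
Conversely, $\cA_\gamma\le56\pi M(1-m^2/M^2)^\lambda$. In particular the exponent
$\lambda$ is optimal.
\end{enumerate}
\end{theorem}

The right-hand side of (\ref{Yaz}) is $8\pi M(1-m^2/M^2)^{1/2}$. Thus (\ref{I1})
and (\ref{I2}) are strictly stronger than (\ref{Yaz}) whenever $\gamma^2<3$ and
$0<m<M$.

We shall bound lengths from below by means of functions whose gradient has norm
at most one. Put
\[
a=\Phi e^{-u-\gamma\varphi},\qquad b=\Psi e^{-u+\gamma\varphi},\qquad
c=\chi e^{-2u},
\]
and consider $S=u+U(a,b,c)$ with $U(0,0,0)=0$. Use the orthonormal frame formed
by $\partial_u$, $\partial_\varphi$ and the normalized directions of the three
moves. In this frame $\nabla S=(x,\gamma y,h)$, where
\begin{equation}\label{grad}
\begin{gathered}
x=1-aU_a-bU_b-2cU_c,\qquad y=bU_b-aU_a,\\
h=(U_a+2bU_c,\;U_b-2aU_c,\;2U_c).
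\end{gathered}
\end{equation}
These expressions are affine in $U$ and do not involve $\gamma$.

Suppose that $|\nabla S|\le1$. Prolong an admissible arc from its end point along
the ray $u\to-\infty$. Since $S=u$ at the starting point, we get $\ell\ge2u+U$ at
every point of this ray. By Lemma~\ref{L1},
\begin{equation}\label{cal}
\cA\ge\pi\lim_{X\to0}Xe^U,
\end{equation}
where the limit is taken along the ray. There $a,b=O(X^{-1/2})$, $2ab=8PQ/X$ and
$c=-8J/X$. In the cases below the limit does not depend on $\varphi$.

Let $\hat c$ denote either $c$ or $2ab$, and let $c_\pm=2ab\pm c$. Define
\begin{align*}
U_1&=\tfrac12\ln H, & H&=1+2a^2+2b^2+\hat c^2,\\
U_3&=\tfrac14\ln(H_1H_2), & H_1&=1+4a^2+c_-^2,\qquad H_2=1+4b^2+c_+^2 .
\end{align*}
The function $u+U_3$ is a Busemann function of the Kaluza-Klein target
$SL(3,\mr)/SO(3)$ \cite{Maison,Y}. The two versions of $U_1$ are suggested by the
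symmetric target of dilaton-axion gravity \cite{GK}. The properties we need can
be checked directly.

\begin{lemma}\label{L2}
The quantities (\ref{grad}) associated with $U_1$ and $U_3$ satisfy
\begin{align*}
&x_1^2+y_1^2+|h_1|^2\le1, && |x_1|+|y_1|\le1,\\
&x_3^2+3y_3^2+|h_3|^2=1, && |x_3|+|y_3|\le1,\qquad |y_3|\le\tfrac12 .
\end{align*}
\end{lemma}

\begin{proof}
We have $x_1=(1-\hat c^2)/H$ and $y_1=2(b^2-a^2)/H$, so $|x_1|+|y_1|\le1$. For
$\hat c=c$ we find $h_1=2(a+bc,\,b-ac,\,c)/H$ and
$x_1^2+y_1^2+|h_1|^2=1-16a^2b^2/H^2$. For $\hat c=2ab$ we find
$h_1=2(a+2ab^2,\,b+2a^2b,\,0)/H$, and the same sum equals $1$.

For $U_3$ we obtain
\[
x_3=\frac{1-c_-^2}{2H_1}+\frac{1-c_+^2}{2H_2},\qquad
y_3=\frac{2b^2}{H_2}-\frac{2a^2}{H_1},
\]
\[
h_3=\Big(\frac{2a}{H_1}+\frac{2bc_+}{H_2},\;\frac{2ac_-}{H_1}+\frac{2b}{H_2},\;
\frac{c_+}{H_2}-\frac{c_-}{H_1}\Big).
\]
The column vectors $\xi_1=(1,2a,c_-)^T/\sqrt{H_1}$ and
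$\xi_2=(c_+,-2b,1)^T/\sqrt{H_2}$ are orthonormal. Hence the symmetric matrix
$L=\xi_1\xi_1^T-\xi_2\xi_2^T$ has eigenvalues $1,0,-1$. Its diagonal is
$(x_3+y_3,\,-2y_3,\,y_3-x_3)$, and $h_3=(L_{12},L_{23},-L_{13})$. The claims
follow from $\operatorname{tr}L^2=2$ and $|L_{ii}|\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Choose $\hat c=c$ if $|J|\ge|PQ|$, and $\hat c=2ab$ otherwise. Along the ray in
(\ref{cal}) we then have
\[
Xe^{U_1}\to8M,\qquad Xe^{U_3}\to8\sqrt{M^2-m^2}.
\]
For $\gamma^2\le1$, Lemma~\ref{L2} gives $|\nabla(u+U_1)|\le1$, and (\ref{I1})
follows.

Now let $1<\gamma^2\le3$ and $U=\beta U_1+(1-\beta)U_3$ with $0\le\beta<1$. Then
\[
Xe^U\to8M(1-m^2/M^2)^{(1-\beta)/2},
\]
and $(x,y,h)$ is the same convex combination of the quantities in
Lemma~\ref{L2}.

First take $\beta=(3-\gamma^2)/(2\gamma^2)$, so that
$\beta+\frac13(1-\beta)=\gamma^{-2}$. By the Cauchy-Schwarz inequality,
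$\gamma^2y^2\le\beta y_1^2+3(1-\beta)y_3^2$. Together with the convexity of
$x^2+|h|^2$ this gives $|\nabla S|\le1$, and proves (\ref{I2}).

Next take $\beta=(3-\gamma^2)/(1+\gamma^2)=1-2\lambda$. We use
\[
\tfrac12|h|^2\le\beta^2|h_1|^2+(1-\beta)^2|h_3|^2
\]
and eliminate $|h_1|^2$ and $|h_3|^2$ by Lemma~\ref{L2}. The result is
\begin{align*}
x^2+\gamma^2y^2+\tfrac12|h|^2-1
\le\beta(1-\beta)\Big[&y_1^2+2y_1y_3+2x_1x_3-2\\
&-\tfrac12(\gamma^2-1)(y_1-2y_3)^2\Big].
\end{align*}
Again by Lemma~\ref{L2},
\[
y_1^2+2y_1y_3+2x_1x_3\le y_1^2+2|y_1||y_3|+2(1-|y_1|)(1-|y_3|).
\]
The right-hand side is affine in $|y_3|\in[0,\frac12]$. Its values at the two end
points are $y_1^2+2-2|y_1|$ and $y_1^2+1$, and both are at most $2$. Hence
$x^2+\gamma^2y^2+\frac12|h|^2\le1$.

Now replace $U(a,b,c)$ by $U(a/\sqrt2,\,b/\sqrt2,\,c/2)$. In (\ref{grad}) the new
$x,y$ are the old ones at the rescaled point, while $|h|^2$ acquires a factor at
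most $\frac12$. The new function therefore satisfies $|\nabla S|\le1$. The limit
in (\ref{cal}) is halved, and (\ref{I3}) follows.

We turn to the converse in (ii). By (\ref{iso}) we may assume $M=1$ and
$|P|,|Q|\le1$. A $\Psi$-move of size $2Q$ followed by a $\Phi$-move of size $2P$
produces $\chi=8PQ$. The opposite order produces $\chi=-8PQ$. For one of the two
orders, an additional $\chi$-move of absolute size $8(1-m)$ yields the required
value $-8J$.

Let $\delta\in(0,1]$ with $\delta\ge1-m$. Put $d=-\frac12\ln\delta$ and
$R=2\gamma d/(1+\gamma^2)$. Perform the $\Psi$-, $\chi$- and $\Phi$-moves at
\[
(u,\varphi)=(\ln4-\gamma R,\,-R),\qquad(\ln4-d,\,0),\qquad(\ln4-\gamma R,\,R)
\]
respectively, with the $\chi$-move in the middle. Their lengths are at most
$\frac12,\frac14,\frac12$, and each of the two connecting segments has length
$d$. Thus
\[
\ell\le\tfrac54+2d+2\ln4-2\gamma R=\tfrac54+\ln16+\lambda\ln\delta .
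\]
Let $\delta$ tend to $1-m\le1-m^2$. Since $16e^{5/4}<56$, Lemma~\ref{L1} gives
the claim.

Finally let $\gamma=1$ and $PQ\ne0$. For $t_0\in\mr$ consider the curve
\begin{align*}
e^{u+\varphi}&=\sqrt2\,|P|\sech(t-t_0), & \Phi&=P\,[1+\tanh(t-t_0)],\\
e^{u-\varphi}&=\sqrt2\,|Q|\sech(t+t_0), & \Psi&=Q\,[1+\tanh(t+t_0)],
\end{align*}
with $d\chi=2\Psi\,d\Phi-2\Phi\,d\Psi$. It has unit speed and defines smooth data
on $S^2$ with $e^C=2|PQ|$. By the proof of Lemma~\ref{L1} it is realized by a
stable MOTS of area $8\pi|PQ|$. The final value of $\chi$ is continuous in $t_0$
and tends to $\pm8PQ$ as $t_0\to\pm\infty$. So every $J$ with $|J|<|PQ|$ occurs.
\end{proof}

\section{Area-angular momentum inequality for dilaton coupling
$0\le\gamma\le1+\sqrt2$}

In this section the total charges vanish. The fields $E_\perp$, $B_\perp$ and
$\varphi$ are otherwise arbitrary, and the electromagnetic field may carry any
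part of $J$.

\begin{theorem}\label{T2}
Let $0\le\gamma\le1+\sqrt2$, and let $\cB$ be a stable axisymmetric MOTS with
$P=Q=0$. Then
\[
\cA\ge8\pi|J| .
\]
The extreme Kerr horizon saturates this inequality. If $\gamma<1+\sqrt2$ and
equality holds, then $\varphi$ is constant on $\cB$, $E_\perp=B_\perp=0$, and
$q$ and $\Omega^\eta$ are those of the extreme Kerr horizon.
\end{theorem}

We first study the geodesics of $\cN_\gamma$. Along a unit speed geodesic, the
orthonormal components of the velocity are
\begin{gather*}
x=\dot u,\qquad y=\dot\varphi,\qquad
z=\tfrac12e^{-2u}(\dot\chi+2\Phi\dot\Psi-2\Psi\dot\Phi),\\
\mu=e^{-u-\gamma\varphi}\dot\Phi,\qquad\nu=e^{-u+\gamma\varphi}\dot\Psi .
\end{gather*}
The Euler-Lagrange equation for $\chi$ says that $c_0=\frac12ze^{-2u}$ is
constant. With $p_1=\mu e^{-u-\gamma\varphi}$ and $p_2=\nu e^{-u+\gamma\varphi}$,
the equations for $\Phi$ and $\Psi$ are
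\begin{equation}\label{rot}
\dot p_1=4c_0\dot\Psi=4c_0e^{2u-2\gamma\varphi}p_2,\qquad
\dot p_2=-4c_0\dot\Phi=-4c_0e^{2u+2\gamma\varphi}p_1 .
\end{equation}
The complete system reads
\begin{equation}\label{sys}
\begin{gathered}
\dot x=-\mu^2-\nu^2-2z^2,\qquad\dot y=\gamma(\nu^2-\mu^2),\qquad\dot z=2xz,\\
\dot\mu=(x+\gamma y)\mu+2z\nu,\qquad\dot\nu=(x-\gamma y)\nu-2z\mu,\\
x^2+y^2+z^2+\mu^2+\nu^2=1 .
\end{gathered}
\end{equation}
It is invariant under the \emph{exchange} and the \emph{reversal},
\[
(x,y,z,\mu,\nu)\mapsto(x,-y,-z,\nu,\mu),\qquad
(x,y,z,\mu,\nu)(t)\mapsto(-x,y,z,\nu,\mu)(-t).
\]

Call a geodesic \emph{rotating} if $z\ne0$ and $(\mu,\nu)\ne0$. Each of these
conditions holds everywhere if it holds at one point. By (\ref{rot}), the polar
angle of $(p_1,p_2)$ is strictly monotone on a rotating geodesic. So the zeros of
$\mu$ and $\nu$ are isolated and alternate. From (\ref{sys}) we also get
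\begin{gather}
\frac d{dt}(\gamma x+y)=-2\gamma(\mu^2+z^2),\qquad
\frac d{dt}(\gamma x-y)=-2\gamma(\nu^2+z^2),\label{mono}\\
\frac{\mu\nu}z-\frac{2y}\gamma=\mathrm{const}.\label{cas}
\end{gather}

The next lemma shows that the decreasing quantities in (\ref{mono}) must drop by
a definite amount during each quarter turn of $(p_1,p_2)$.

\begin{lemma}\label{L3}
Let $\gamma=1+\sqrt2$. Let $t_1<t_2$ be consecutive zeros of $\mu\nu$ on a
rotating geodesic, with $\nu(t_1)=0$ and $\mu(t_2)=0$. Then neither of the
following is possible:
\begin{enumerate}
\item[(A)] $(\gamma x-y)(t_1)\le1$ and $(\gamma x+y)(t_2)\ge-1$;
\item[(B)] $(\gamma x-y)(t_1)\le\gamma$, $\;(\gamma x+y)(t_2)\ge1$ and
$y(t_1)\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use repeatedly that $\gamma^2=2\gamma+1$ and $1+\gamma=\sqrt2\,\gamma$.
Suppose that (A) or (B) holds. Choose a point $(x_0,y_0)$ of the unit circle, and
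define $N_1=-x_0-\gamma y_0$ and $N_2=x_0-\gamma y_0$, as follows:
\begin{align*}
\text{(A)}\quad&(x_0,y_0)=(0,-1), && N_1=N_2=\gamma;\\
\text{(B)}\quad&(x_0,y_0)=\big(\tfrac1{\sqrt2},-\tfrac1{\sqrt2}\big), &&
N_1=1,\quad N_2=\gamma .
\end{align*}
Define $r,s$ by $x=x_0+r-s$ and $y=y_0+\gamma(r+s)$. By (\ref{mono}),
\[
\dot r=-(\mu^2+z^2),\qquad\dot s=\nu^2+z^2 .
\]
In both cases the hypotheses give $s(t_1)\ge0$ and $r(t_2)\ge0$. Hence
$\rho=N_1r$ and $\tau=N_2s$ are positive on $(t_1,t_2)$. The unit speed condition
becomes
\begin{equation}\label{en}
\mu^2+\nu^2+z^2=2(\rho+\tau)-Z,\qquad Z=(r-s)^2+\gamma^2(r+s)^2 .
\end{equation}

On $(t_1,t_2)$ consider
\[
\Lambda=\ln\frac{\tau\mu^2}{\rho\nu^2}.
\]
Near $t_1$ we have $\nu^2=O((t-t_1)^2)$ and $\mu\neq0$, while $s$ is at least a
positive multiple of $t-t_1$. So $\Lambda\to+\infty$ as $t\to t_1$. In the same
way $\Lambda\to-\infty$ as $t\to t_2$. Therefore $\Lambda$ has a zero at which
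$\dot\Lambda\le0$. We shall show that $\dot\Lambda>0$ at every zero.

From (\ref{sys}),
\[
\dot\Lambda=4\gamma y+\frac{\mu^2+z^2}r+\frac{\nu^2+z^2}s
+4z\,\frac{\mu^2+\nu^2}{\mu\nu}.
\]
At a zero of $\Lambda$ we can write
\[
\mu^2=2\omega\rho,\qquad\nu^2=2\omega\tau,\qquad z^2=\zeta^2\rho\tau,
\]
with $\omega,\zeta>0$. Then (\ref{en}) reads
$2(1-\omega)(\rho+\tau)=Z+\zeta^2\rho\tau$. We also have
$4\gamma y=-2(N_1+N_2)+4\gamma^2(r+s)$. Eliminating $\omega$, we obtain
\begin{equation}\label{key}
(\rho+\tau)\dot\Lambda\ge Y+\zeta^2(N_1\tau^2+N_2\rho^2)-4\zeta(\rho+\tau)^2,
\end{equation}
where
\[
Y=4\gamma^2(r+s)(\rho+\tau)-(N_1+N_2)Z .
\]

\emph{Case (A).} Here
\[
Y=2\gamma\big[\gamma^2(r+s)^2-(r-s)^2\big]\ge4\gamma^2(r+s)^2=4(\rho+\tau)^2 .
\]
The right-hand side of (\ref{key}) is thus at least
$(\rho+\tau)^2(4-4\zeta+\frac12\gamma\zeta^2)$. This is positive because
$\gamma>2$.

\emph{Case (B).} Here $Y=4\sqrt2\,\tau^2+8\gamma\rho\tau$, and (\ref{key}) becomes
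\begin{equation}\label{keyB}
(\rho+\tau)\dot\Lambda\ge(\zeta^2-4\zeta+4\sqrt2)\,\tau^2
+8(\gamma-\zeta)\,\rho\tau+(\gamma\zeta^2-4\zeta)\,\rho^2 .
\end{equation}
We first show that $\zeta>2$. By (\ref{cas}),
$|\mu\nu|=\frac2\gamma|z|\,|y-y(t_1)|$. In particular $y-y(t_1)$ does not vanish
on $(t_1,t_2)$. As $\dot y(t_1)<0$, we have $y<y(t_1)\le0$ there. Put
\[
w=-\frac y\gamma=\frac1{1+\gamma}-r-s>0 .
\]
Then $|\mu\nu|\le2|z|w$, which means that $\omega\le\zeta w$. Using
$(1+\gamma)(w+r+s)=1$, we get the identity
\[
2(\rho+\tau)-Z=2(1+\gamma)\,w(\rho+\tau)+4\gamma s^2+4\sqrt2\,\rho\tau .
\]
By (\ref{en}) the left-hand side equals $2\omega(\rho+\tau)+\zeta^2\rho\tau$. If
$\zeta\le2$, this is at most $4w(\rho+\tau)+4\rho\tau$, which is less than the
right-hand side. Hence $\zeta>2$.

For $\zeta>2$ the coefficients of $\tau^2$ and $\rho^2$ in (\ref{keyB}) are
positive. This settles the range $\zeta\le\gamma$. For $\zeta>\gamma$ we have
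\[
\zeta^2-4\zeta+4\sqrt2>(\zeta-2)^2+1\ge2(\zeta-2)>2(\zeta-\gamma),\qquad
\gamma\zeta^2-4\zeta>8(\zeta-\gamma).
\]
The last inequality holds because $\gamma\zeta^2-12\zeta+8\gamma$ has
discriminant $144-32\gamma^2<0$. The right-hand side of (\ref{keyB}) therefore
exceeds $2(\zeta-\gamma)(\tau-2\rho)^2\ge0$. In both cases $\dot\Lambda>0$, which
is a contradiction.
\end{proof}

\begin{lemma}\label{L4}
Let $\gamma=1+\sqrt2$. If a rotating geodesic satisfies $y(t_-)=y(t_+)=0$, then
$\mu\nu$ has at most three zeros in $[t_-,t_+]$.
\end{lemma}

\begin{proof}
Suppose that there are at least four, and let $t_1<t_2<t_3<t_4$ be the first
four. After an exchange we may assume that $\nu$ vanishes at $t_1,t_3$ and $\mu$
vanishes at $t_2,t_4$. By (\ref{cas}), $y$ takes one and the same value $y_*$ at
all zeros of $\mu\nu$, and takes it nowhere else. Since $\dot y(t_1)<0$, we have
$y>y_*$ on $[t_-,t_1)$. Hence $y_*\le y(t_-)=0$.

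By (\ref{mono}), $(\gamma x-y)(t_1)\le\gamma x(t_-)\le\gamma$. Part (B) of
Lemma~\ref{L3} then gives
\[
(\gamma x+y)(t_2)<1 .
\]
Similarly, $(\gamma x+y)(t_4)\ge\gamma x(t_+)\ge-\gamma$. Part (B), applied to
the reversal of the segment $[t_3,t_4]$, gives
\[
(\gamma x-y)(t_3)>-1 .
\]
After an exchange, these two inequalities say that the segment $[t_2,t_3]$
satisfies (A). This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
We may assume $J\ne0$. Write $\gamma_*=1+\sqrt2$. The map
$\varphi\mapsto\gamma\varphi/\gamma_*$ from $\cN_\gamma$ to $\cN_{\gamma_*}$ does
not increase lengths and preserves admissibility. By Lemma~\ref{L1} it is
therefore enough to show that $\ell_{\gamma_*}(J,0,0)\ge\ln8|J|$.

Fix $u_-,u_+\in\mr$ and consider in $\cN_{\gamma_*}$ the two lines
\[
\{u=u_-,\ \chi=\Phi=\Psi=0\},\qquad\{u=u_+,\ \chi=-8J,\ \Phi=\Psi=0\}.
\]
They are closed, and both are orbits of the second group in (\ref{iso}). Their
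distance $d$ is thus the distance from one point of the first line to the second
line. By completeness it is attained by a geodesic on an interval $[t_-,t_+]$.
This geodesic is orthogonal to both lines, so $y(t_\pm)=0$.

Since $\Phi$ and $\Psi$ vanish at both ends, (\ref{rot}) shows that $(p_1,p_2)$
has the same value at $t_-$ and at $t_+$. If the geodesic were rotating,
$(p_1,p_2)$ would make at least one full turn. Then $\mu\nu$ would have at least
four zeros, contrary to Lemma~\ref{L4}. So either $\mu=\nu=0$ or $c_0=0$. In the
second case $p_1,p_2$ are constant and $\Phi,\Psi$ are monotone. In both cases
$\Phi=\Psi=0$ throughout.

Consequently $d$ is at least the distance between $(X_-,0)$ and $(X_+,-8J)$ in
the half-plane with metric $(dX^2+d\chi^2)/4X^2$, where $X_\pm=e^{2u_\pm}$. The
hyperbolic distance formula gives
\[
e^{2d}\ge2\cosh2d-1\ge1+\frac{(X_+-X_-)^2+64J^2}{X_+X_-}.
\]
Hence $d+u_-+u_+\ge\ln8|J|$ for all $u_\pm$, and the inequality is proved. The
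extreme Kerr solution solves (\ref{FE}) for every $\gamma$, and its horizon has
area $8\pi|J|$.

Suppose now that $\gamma<\gamma_*$ and $\cA=8\pi|J|$. Let $\tilde\Gamma$ be the
image in $\cN_{\gamma_*}$ of the curve $\Gamma$ of $\cB$. The proof of
Lemma~\ref{L1} gives
\[
\ln8|J|\le\ell_{\gamma_*}\le\ell(\tilde\Gamma)\le\ell(\Gamma)\le\ln8|J| .
\]
Equality in the third step forces $\varphi$ to be constant. Equality in the
fourth forces $|\dot\Gamma|\equiv1$, by (\ref{lG}). Equality in the second shows
that no compact subarc of $\tilde\Gamma$ can be shortened. So $\tilde\Gamma$ is a
unit speed geodesic with $y\equiv0$, and (\ref{sys}) gives $\mu^2\equiv\nu^2$.

The direction of $(p_1,p_2)$ therefore cannot change, and the geodesic is not
rotating. As before, $\Phi=\Psi=0$. Thus $\Gamma$ is the geodesic of the
half-plane joining $\chi=0$ to $\chi=-8J$. The condition $\sigma(0)=\sigma(\pi)$
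fixes its parametrization, and we find
\[
X=4|J|\sech2t=\frac{4|J|\sin^2\theta}{1+\cos^2\theta},\qquad
\chi=-4J(1+\tanh2t).
\]
These are the data of the extreme Kerr horizon.
\end{proof}

\section{Failure of the inequalities for larger dilaton coupling}

\begin{theorem}\label{T3}
Suppose that either $\gamma^2>3$ and $(P,Q)\ne(0,0)$, or $\gamma>1+\sqrt2$. Then
for every $J$ and every $\epsilon>0$ there is a smooth solution of (\ref{FE}),
with $V=0$, $T_{ab}=0$ and $j^a=0$, that contains a stable axisymmetric MOTS with
angular momentum $J$, charges $P,Q$ and area less than $\epsilon$.
\end{theorem}

\begin{proof}
By Lemma~\ref{L1} we have to show that $\ell_\gamma=-\infty$. We first reach
$(\chi,\Phi,\Psi)=(-8J,2P,2Q)$ from the origin by $n$ alternating $\Phi$- and
$\Psi$-moves.
\begin{itemize}
\item If $Q\ne0$, take a $\Phi$-, a $\Psi$- and a $\Phi$-move of sizes $\Delta$,
$2Q$, $2P-\Delta$. They give $\chi=8Q(P-\Delta)$.
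\item If $P\ne0$, take a $\Psi$-, a $\Phi$- and a $\Psi$-move of sizes $\Delta$,
$2P$, $2Q-\Delta$. They give $\chi=8P(\Delta-Q)$.
\item If $P=Q=0$, take four moves of sizes $\Delta,1,-\Delta,-1$, beginning with
a $\Phi$-move. They give $\chi=-4\Delta$.
\end{itemize}
In each case $\Delta$ can be chosen so that $\chi=-8J$. Thus $n=3$ suffices for a
charged surface and $n=4$ for a neutral one. Put
$\vartheta=\operatorname{arccot}\gamma$. Since $\cot\frac\pi6=\sqrt3$ and
$\cot\frac\pi8=1+\sqrt2$, the hypotheses give $n\vartheta<\pi/2$.

We perform the $\Phi$-moves on the ray $u+\gamma\varphi=0$, $u<0$, and the
$\Psi$-moves on the ray $u-\gamma\varphi=0$, $u<0$. The length of each move is
then the absolute value of its size. The two rays make the angle $\vartheta$ with
the negative $u$-axis, on opposite sides of it. For $R>0$, place the $i$-th move
at distance
\[
R\,\frac{\cos(n-1)\vartheta}{\cos(n+1-2i)\vartheta},\qquad i=1,\dots,n,
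\]
from the origin of the $(u,\varphi)$-plane.

Consecutive points subtend the angle $2\vartheta$ at the origin. When the wedge
between the rays is unfolded by reflections, the points lie in order on a chord
of the circle of radius $R$. The connecting segments thus have total length
$2R\sin(n-1)\vartheta$. At the first and the last point $u=-R\cos\vartheta$.
Hence
\[
\ell=\mathrm{const}+2R\,[\sin(n-1)\vartheta-\cos\vartheta],
\]
where the constant is the total length of the moves and does not depend on $R$.
The bracket is negative because $(n-1)\vartheta<\frac\pi2-\vartheta$. So
$\ell\to-\infty$ as $R\to\infty$.
\end{proof}

\begin{remark}
Treating exponential terms of a metric as reflecting walls is familiar from
cosmological billiards \cite{DHN}. Here it explains the three thresholds
$\gamma=\cot(\pi/2n)=1,\ \sqrt3,\ 1+\sqrt2$ for $n=2,3,4$. Two moves suffice when
$|J|=|PQ|$, three when there is a charge, and four in general.
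\end{remark}

Combining Theorems~\ref{T1}--\ref{T3} with (\ref{up}), we obtain the following
classification.

\begin{corollary}
Let $\gamma>0$. Then $\cA_\gamma(J,P,Q)>0$ if and only if one of the following
holds:
\begin{enumerate}
\item[(a)] $\gamma\le1$ and $(J,PQ)\ne(0,0)$;
\item[(b)] $1<\gamma\le\sqrt3$ and $|J|\ne|PQ|$;
\item[(c)] $\sqrt3<\gamma\le1+\sqrt2$, $P=Q=0$ and $J\ne0$.
\end{enumerate}
\end{corollary}

\section{Discussion}

We have determined, for every dilaton coupling, when the angular momentum and the
charges bound the area of a stable axisymmetric MOTS from below. For charged
surfaces the Kaluza-Klein value in (\ref{Yaz}) is the true limit. Beyond it no
positive bound in terms of $J,P,Q$ exists. Convexity of the potential, proposed
in \cite{Y} as a possible additional hypothesis, cannot by itself restore a
bound, because our examples have $V=0$. For neutral surfaces the inequality of
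general relativity survives with its sharp constant up to and including
$\gamma=1+\sqrt2$. Above this value the optimal constant drops from $8\pi$ to
zero.

Some questions remain. For $0<\gamma^2<3$ the function $\cA_\gamma$ is now known
exactly when $JPQ=0$, when $\gamma=1$ and $|J|\le|PQ|$, and when $\gamma>1$ and
$|J|=|PQ|$. Elsewhere in this range our estimates determine it up to a factor
$\sqrt2$ for $\gamma\le1$, and up to a factor $14$ for $\gamma>1$. We have not
classified the equality case of Theorem~\ref{T2} at $\gamma=1+\sqrt2$. Finally,
the surfaces in Theorem~\ref{T3} are marginally stable and lie in cylindrical
initial data. This settles the quasilocal problem, but it would be interesting to
know whether such surfaces also occur as outermost horizons of asymptotically
flat data.

\end{document}
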